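# A three-point proof of Kim's geometric one-sided inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-J. Kim showed that, for zero-viscosity limits of one-dimensional degenerate parabolic equations, the set where a fundamental solution exceeds a bounded nonnegative solution is connected, up to adding zeros. His proof rests on Angenent's theorem on zero sets. We give a one-page proof that uses only compactness and the second-derivative test. The same argument treats the Dirac initial datum directly, a step that the original proof states without justification.

## 1. The theorem

### Setting

We follow Kim [7]. Consider

$$v_t=\sigma(x,t,v,v_x,v_{xx}),\qquad x\in\mathbb R,\ t>0,\tag{1}$$

where $\sigma=\sigma(x,t,z,p,q)$ satisfies $0\le\sigma_q\le C$. Let $u$ be a nonnegative bounded solution. Let $\rho$ be a nonnegative fundamental solution, with initial datum $m\delta_{x_0}$ and $m>0$.

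Both are *zero-viscosity limits*. That is, they are the pointwise limits as $\varepsilon\to0$ of classical solutions $u^\varepsilon,\rho^\varepsilon$ of the same smooth regularized equations

$$v_t=\sigma^\varepsilon(x,t,v,v_x,v_{xx}),\qquad \varepsilon\le\sigma^\varepsilon_q\le C_\varepsilon .$$

As in [7], existence and convergence of the approximations are assumed. Almost everywhere convergence is discussed in Section 4.

A set $\{e>0\}\subset\mathbb R$ is *connectable* if it lies in an interval on which $e\ge0$. By taking its convex hull, one sees that this holds exactly when $e$ does not have the *pattern $+,-,+$*, meaning that there are no $x_1<x_2<x_3$ with

$$e(x_1)>0,\qquad e(x_2)<0,\qquad e(x_3)>0 .$$

The difference $w=\rho^\varepsilon-u^\varepsilon$ satisfies

$$w_t=a\,w_{xx}+R,\qquad \varepsilon\le a\le C_\varepsilon,\tag{2}$$

where

$$a=\int_0^1\sigma_q^\varepsilon(x,t,\rho^\varepsilon,\rho^\varepsilon_x,u^\varepsilon_{xx}+rw_{xx})\,dr,$$

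$$R=\sigma^\varepsilon(x,t,\rho^\varepsilon,\rho^\varepsilon_x,u^\varepsilon_{xx})-\sigma^\varepsilon(x,t,u^\varepsilon,u^\varepsilon_x,u^\varepsilon_{xx}).$$

### Hypotheses and statement

In [7], the requirements on the approximations appear in the proof rather than in the statement. Kim writes $R=bw_x+cw$ and takes $w$ and $a,a^{-1},a_t,a_x,a_{xx},b,b_x,c$ to be bounded. He also takes it as clear that $\{w(\cdot,t)>0\}$ is connected for small $t$. Some requirement of this kind is necessary (see Section 4).

We prove the theorem under either of two conditions. Their constants may depend on $\varepsilon$, $T$, $m$ and $x_0$. The first condition is a part of what Kim uses.

**(A)** For some $\tau\in[0,T)$, the function $w$ is bounded and continuous on $\mathbb R\times[\tau,T]$, the set $\{w(\cdot,\tau)>0\}$ is connectable, and $|R|\le K(|w|+|w_x|)$ for $\tau<t\le T$.

The second assumes no connectedness at any time and starts from the Dirac mass itself.

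**(B)** There are $M,K>0$ such that, on $\mathbb R\times(0,T]$:

- **(B1)** $w\ge-M$.
- **(B2)** For each $s>0$, the set $\{w\ge s\}$ is bounded and has no limit point on $t=0$ other than $(x_0,0)$.
- **(B3)** $|R|\le K(|w|+|w_x|+w_x^2)$ wherever $w\le 2M$.

Conditions (B1) and (B2) hold when $0\le u^\varepsilon\le M$ and $\rho^\varepsilon\ge0$ is a point source in the usual sense: it tends uniformly to zero as $|x|\to\infty$, and also as $t\to0$ away from $x_0$. Condition (B3) is weaker than boundedness of $b$ and $c$.

**Theorem.** *Suppose that (A) or (B) holds for each small $\varepsilon>0$ and each $T>0$. Then $\{x:\rho(x,t)>u(x,t)\}$ is connectable for every $t>0$.*

This is the $x$-dependent form of Kim's theorem [7, Theorem 2]. If $\sigma$ and $\sigma^\varepsilon$ do not depend on $x$, translates of solutions are solutions. Taking $\rho(x,t)=\rho_m(x-x_0,t)$, where $\rho_m$ has datum $m\delta_0$, then gives his main result [7, Theorem 1] for all $m,t>0$ and $x_0\in\mathbb R$.

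### Previous proofs

Kim's proof, the only published one I know, applies Angenent's theorem [1]. That theorem says that the zeros of a solution of a linear parabolic equation are discrete and do not increase in number. It depends on unique continuation and a local analysis of multiple zeros. Kim then follows the curves of zeros back in time.

A lighter proof can be assembled from the older principle that sign changes do not increase. This goes back to Sturm [12] and was developed by Nickel [10], Sattinger [11] and Matano [9]; see [6] for the history. The standard argument applies the maximum principle on each nodal domain, joins each sign to the initial line by a path, and uses the Jordan curve theorem to keep the paths in order. It needs the initial sign pattern as input. Evans and Williams [5] give a probabilistic proof for transition operators of diffusions, which also allows signed measures.

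### What is new

1. Zero-set theory is replaced by the short lemma of Section 2. It needs no nodal domains, paths, plane topology, diffusion processes or regularity of $a$.
2. With one explicit barrier, the same lemma handles the Dirac mass. Under (B), the small-time property asserted in [7] is proved, in the form needed, together with the rest of the theorem.

The monotonicity of sign changes is of course classical. Our lemma applies the first-contact argument of Nagumo and Westphal (see [13]) at three points at once. The use of several points is in the spirit of Kružkov's doubling of variables (see [4]) and Korevaar's concavity maximum principle [8]. Both barriers are of standard type.

Sections 2 and 3 contain the whole proof and use no cited result.

## 2. The three-point lemma

Put $(\theta_1,\theta_2,\theta_3)=(1,-1,1)$.

**Lemma.** *Let $w$ and $\Phi>0$ be $C^{2,1}$ functions on $\mathbb R\times(\tau,T]$, and let $a\ge0$ be any function. Suppose that*

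$$|w_t-aw_{xx}|<\Phi_t-a\Phi_{xx}\quad\text{wherever } |w|=\Phi \text{ and } |w_x|=|\Phi_x|.\tag{3}$$

*Let $S$ be the set of $(x_1,x_2,x_3,t)$ with $x_1\le x_2\le x_3$, $\tau<t\le T$ and*

$$\theta_i\,w(x_i,t)\ge\Phi(x_i,t)\qquad(i=1,2,3).$$

*If $S$ is bounded and has no limit point with $t=\tau$, then $S$ is empty.*

**Proof.** The set $S$ is compact. Suppose it is nonempty, and choose $(x_1,x_2,x_3,t_*)\in S$ with $t_*$ least. The signs of $w$ alternate at these points, so $x_1<x_2<x_3$. Choose disjoint open intervals $I_i\ni x_i$, and put $f_i=\theta_iw-\Phi$.

We claim that each $I_i$ contains a point $y_i$ with $f_i(y_i,t)>0$ for all $t<t_*$ close to $t_*$.

If $f_i(\cdot,t_*)$ is positive somewhere in $I_i$, this follows by continuity. Otherwise $f_i(\cdot,t_*)$ has the local maximum value $0$ at $x_i$. At that point $|w|=\Phi$, $|w_x|=|\Phi_x|$ and $\partial_x^2f_i\le0$. So (3) gives

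$$\partial_tf_i<a\,\partial_x^2f_i\le0,$$

and we may take $y_i=x_i$.

Hence $(y_1,y_2,y_3,t)\in S$ for some $t<t_*$, a contradiction. ∎

## 3. Proof of the theorem

Suppose that $\rho-u$ has the pattern $+,-,+$ at some time $T$. Fix $\varepsilon$ so small that $w(\cdot,T)$ has the same signs at the same three points. Enlarge $K$ so that $a\le K$.

For all small $s>0$ we shall give a function $\Phi$ satisfying the hypotheses of the lemma, with $\Phi(\cdot,T)\to0$ pointwise as $s\to0$. The lemma then says that $S$ is empty. But for small $s$, our three points at time $T$ form an element of $S$. This contradiction proves the theorem.

**Case (A).** Take

$$\Phi=se^{4Kt}\cosh x .$$

Then $\Phi_t-a\Phi_{xx}\ge3K\Phi>K(\Phi+|\Phi_x|)$, which gives (3). The set $S$ is bounded because $w$ is bounded. A limit point of $S$ with $t=\tau$ would give $w(\cdot,\tau)$ the pattern $+,-,+$, which (A) excludes.

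**Case (B).** Translate so that $x_0=0$, and put $\tau=0$ and $D=2K(M+1)$. Take

$$\Phi=se^{2Kt}+G,\qquad
G=Me^{2Kt}\Big(\frac{s}{t+s}\Big)^{\varepsilon/(2D)}\exp\Big(-\frac{x^2}{4D(t+s)}\Big).$$

We have $s\le\Phi(x,t)\le\Phi(0,t)$. The function $t\mapsto\Phi(0,t)$ is convex, being a sum of exponentials of convex functions. Also $\Phi(0,0)=M+s$, and $\Phi(0,T)\to0$ as $s\to0$. Hence $\Phi\le2M$ on $\mathbb R\times[0,T]$ for small $s$.

Put $\xi=|x|/(2D(t+s))$, so that $|G_x|=\xi G$. Since $\varepsilon\le a\le K$ and $G\le 2M$,

$$
\begin{aligned}
G_t-aG_{xx}&=\Big(2K+\frac{a-\varepsilon}{2D(t+s)}+(D-a)\xi^2\Big)G\\
&\ge K\,(2+\xi^2+2M\xi^2)\,G\\
&\ge K\,(G+|G_x|+G_x^2).
\end{aligned}
$$

Adding the contribution of $se^{2Kt}$ yields $\Phi_t-a\Phi_{xx}>K(\Phi+|\Phi_x|+\Phi_x^2)$. Together with (B3), this gives (3).

On $S$, the two outer points lie in $\{w\ge s\}$, so $S$ is bounded by (B2). Suppose that $t\to0$ along a sequence in $S$. Then (B2) gives $x_1,x_3\to0$, and hence $x_2\to0$. By (B1),

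$$M\ge-w(x_2,t)\ge\Phi(x_2,t)\longrightarrow\Phi(0,0)=M+s,$$

which is impossible. So the lemma applies in this case too. ∎

## 4. Remarks on the hypotheses

These remarks are not used in the proof.

**Checking (B3) from the equation.** Suppose that $u^\varepsilon,u^\varepsilon_x,u^\varepsilon_{xx}$ are bounded on $\mathbb R\times(0,T]$. Suppose also that, uniformly in $x$ and $t\le T$,

- $\sigma^\varepsilon_z$ is bounded for bounded $(z,p,q)$;
- $\sigma^\varepsilon_p=O(1+|p|)$ for bounded $(z,q)$.

Where $-M\le w\le2M$, the value $\rho^\varepsilon$ is bounded. Applying the mean value theorem to $R$, first in $z$ and then in $p$, gives (B3). No bound on any derivative of $\rho^\varepsilon$ is needed.

The two conditions on $\sigma^\varepsilon$ hold for the three families discussed in [7]:

- viscous conservation laws, $\sigma^\varepsilon=\varepsilon q-f'(z)p$, with any smooth flux $f$;
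- regularized porous medium equations, $\sigma^\varepsilon=\varphi_\varepsilon'(z)q+\varphi_\varepsilon''(z)p^2$;
- regularized $p$-Laplacian equations, $\sigma^\varepsilon=\psi_\varepsilon'(p)q$, with $\psi_\varepsilon''$ bounded.

The restriction to $w\le 2M$ in (B3) matters. Already for the viscous Burgers equation, Kim's coefficient $b=-\rho^\varepsilon$ is unbounded as $t\to0$.

**Weak convergence to the Dirac mass.** If Kim's coefficient bounds hold on all of $\mathbb R\times(0,T]$, then (B2) follows from weak convergence. Precisely, assume that $a_x,b,c$ are bounded there, that $u^\varepsilon,\rho^\varepsilon\ge0$, and that $w$ is bounded on $\mathbb R\times[\tau,T]$ for each $\tau>0$. Assume also that $\rho^\varepsilon(\cdot,t)\to m\delta_{x_0}$ against bounded continuous functions.

Then $w_t=(aw_x)_x+(b-a_x)w_x+cw$ is uniformly parabolic with bounded coefficients. By Aronson [2, 3], bounded solutions of such an equation satisfy

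$$w(x,t)=\int\Gamma(x,t;y,\tau)\,w(y,\tau)\,dy,\qquad
0\le\Gamma\le \frac{N}{\sqrt{t-\tau}}\,e^{-(x-y)^2/(N(t-\tau))},$$

with $N$ independent of $\tau$. Using $w\le\rho^\varepsilon$ and letting $\tau\to0$ gives

$$w(x,t)\le Nm\,t^{-1/2}e^{-(x-x_0)^2/(Nt)},$$

which implies (B2).

**Parabolicity alone is not enough for (1).** Let

$$\rho=\frac{x^2}{2t}\,\frac{e^{-x^2/(4t)}}{\sqrt{4\pi t}},\qquad u=\frac1{5\sqrt{1+t}},\qquad w=\rho-u .$$

Then $\rho(\cdot,t)\to\delta_0$, and (B1) and (B2) hold. The critical values of $\rho(\cdot,t)$ are $0$ and $1/(e\sqrt{\pi t})$, and $u$ lies strictly between them. Hence $w^2+w_x^2>0$, and $w$ has the pattern $+,-,+$ at every time. Both $\rho$ and $u$ solve

$$v_t=v_{xx}+u_t+\frac{w_t-w_{xx}}{w^2+w_x^2}\,\big(w\,(v-u)+w_xv_x\big).$$

This equation is smooth for $t>0$ and has $\sigma_q=1$, so it can serve as its own regularization. Thus (B3) cannot simply be omitted. In particular, small-time connectedness does not follow merely from convergence to a Dirac mass.

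**Almost everywhere limits.** Kim introduces the limits almost everywhere and uses them pointwise. Our proof uses convergence at only three points. It therefore excludes the pattern $+,-,+$ on the set $E_t$ of points where both approximations converge at time $t$. If $E_t$ has full measure, this gives the theorem for any representative of $(\rho-u)(\cdot,t)$ whose values are limits of values on $E_t$, such as a left- or right-continuous one.

If convergence is known only almost everywhere in $(x,t)$, this applies for almost every $t$. When $t\mapsto(\rho-u)(\cdot,t)$ is continuous in $L^1_{\rm loc}$, it extends to every $t>0$, by taking a sequence of such times along which the profiles converge almost everywhere.
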